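# Closures, intersections and singularities of the supersingular components for GU(2, n−2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Imai described a dense open part of each irreducible component of the supersingular locus of the GU(2, n−2) Shimura variety at an inert prime. We determine the whole components of the uniformizing affine Deligne–Lusztig variety, for every n, by two inequalities between lattice invariants. We decide which components meet, and we decompose the intersection of any two components attached to the same lattice. We also show that most components are not normal. The closure theorem extends to the analogous components in every signature (2c, n−2c).

## 1. Introduction

### 1.1 Setting

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\mathbb F_q$, and put $k=\overline{\mathbb F}_q$. Let $\mathcal O$ be the ring of integers of the completed maximal unramified extension of $F$, with Frobenius $\sigma$. On $\Lambda=\mathcal O^n$ put $h(x,y)=\sum_a x_a\sigma(y_a)$, and let $\tau=\sigma^2$ act on coordinates. Then
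$$h(\tau y,x)=\sigma(h(x,y)).\tag{1}$$
For a lattice $L\subset\Lambda[1/\varpi]$ put $\Phi L=\{x: h(x,L)\subset\mathcal O\}$. Write $\ell$ for length. Fix $1\le c<n/2$ and set
$$X=\{L:\ \varpi\Phi L\subset L\subset\Phi L,\ \ \ell(\Phi L/L)=2c\}.$$

This is a closed perfect subscheme of the affine Grassmannian of $\mathrm{GL}_n$ [Zhu, BS]. The basic affine Deligne–Lusztig variety for $\mathrm{GU}(2c,n-2c)$ is a disjoint union of translates of $X$. For $F=\mathbb Q_p$ with $p$ odd, that union is the perfection of the reduced Rapoport–Zink space uniformizing the supersingular locus. Unless otherwise stated, varieties are perfect and are identified with their $k$-points.

Put $X_\Lambda=\{L\in X:\varpi\Lambda\subset L\}$, and for $L\in X_\Lambda$ put $j(L)=\ell(\Lambda/(L\cap\Lambda))$. For $c\le i\le n/2$ define
$$Z_i^\circ=\{L\in X_\Lambda: j(L)=i\},\qquad Z_i=Z_i(\Lambda)=\overline{Z_i^\circ}.$$

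### 1.2 Previous results

In signatures $(1,n-1)$ and $(2,2)$ the irreducible components are Deligne–Lusztig varieties, by Vollaard–Wedhorn [VW] and Howard–Pappas [HP]. Xiao and Zhu [XZ, §4.4] parametrized the components of $X$, which all have dimension $c(n-2c)$.

Let $c=1$. The components of $X$ are the translates of the $Z_i$ with $1\le i<n/2$, together with one further family of Deligne–Lusztig varieties when $n$ is even. The best previous results on them are the following.

* Fox and Imai [FI, Theorem 1.1] realized $Z_i^\circ$ as an open subscheme of an explicit projective scheme $X_i$ over a Deligne–Lusztig variety. They found a necessary condition for a point of $X_i$ to lie in its closure, and proved it sufficient for $i=2$ [FI, §9.1.2]. Their description of the intersections is complete for $n\le6$.
* Fox, Howard and Imai [FHI] described $Z_i^\circ$ without perfection. They remark that describing its closure "seems quite difficult".
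* Shimada [Sh] decomposed $X$ into iterated $\mathbb A^1$-bundles over Deligne–Lusztig varieties. He determined the closures of those strata that are Deligne–Lusztig varieties, and showed that the components need not be unions of strata.

To my knowledge, $Z_i$ was not known for any $3\le i<n/2$.

### 1.3 New results

For $L\in X$ define
$$\delta(L)=\sup\{m\ge0:\ \varpi\,\tau^l\Phi L\subset L\ \text{ for }0\le l\le m\}\in\mathbb Z_{\ge0}\cup\{\infty\}.$$
This invariant does not involve $\Lambda$.

**Theorem A.** *Let $c=1$ and $1\le i<n/2$. Then*
$$Z_i=\{L\in X_\Lambda:\ j(L)\le i\le j(L)+2\delta(L)\}.$$

Every intersection of translates of the $Z_i$ is therefore given by explicit inequalities. More precisely:

**Theorem B.** *Let $c=1$.*

1. *For $j\ge1$, $m\ge0$ and $j+m<n/2$, the set*
$$Z_{j,m}=\{L\in X_\Lambda:\ j(L)\le j,\quad j+2m\le j(L)+2\delta(L)\}$$
*is closed and irreducible of dimension $n-2-m$.*

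2. *Let $1\le j<i<n/2$ and $m=\lceil (i-j)/2\rceil$. If $i-j$ is even or $j=1$, then $Z_j\cap Z_i=Z_{j,m}$. Otherwise $Z_j\cap Z_i$ has exactly two irreducible components, $Z_{j,m}$ and $Z_{j-1,m}$. In particular, $Z_1\cap Z_i$ is the perfection of*
$$\Big\{x\in\mathbb P^{n-1}:\ \sum_a x_a^{1+q^{2l+1}}=0\ \text{ for }0\le l\le\lfloor i/2\rfloor\Big\}.$$

3. *Let $\Lambda'=\Phi\Lambda'$ be another self-dual lattice, and write $(\Lambda+\Lambda')/\Lambda\cong\bigoplus_l\mathcal O/\varpi^{\lambda_l}$. For $1\le i,i'<n/2$, the components $Z_i(\Lambda)$ and $Z_{i'}(\Lambda')$ meet if and only if*
$$\text{all }\lambda_l\le2,\qquad \#\{l:\lambda_l=2\}<\min(i,i'),\qquad \sum_l\lambda_l<i+i'.$$
*In that case they share a $\tau$-stable lattice.*

4. *Let $2\le i<n/2$, and let $Z$ be any variety of finite type with perfection $Z_i$. Then $Z$ is singular. If $i\ge3$, then $Z$ fails to be unibranch along a subset of codimension one, so it is not normal.*

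Perfection does not change the topology. So these results apply to the components of the reduced Rapoport–Zink space in [FHI].

Theorem A is a special case of a result for general $c$. For $L\in X_\Lambda$, the form $h$ induces a form on $H(L)=(L\cap\Lambda)/\varpi(L+\Lambda)$. In a suitable basis its Gram matrix is
$$\mathbf 1^{\nu}\oplus N_{m_1}\oplus\dots\oplus N_{m_c},\tag{2}$$
where $\mathbf 1^\nu$ is an identity matrix and $N_m$ is a nilpotent Jordan block of size $m$ (see §2). Let $\rho$ be the number of even $m_a$. Put $d=\sum_a(m_a/2-1)$ if $\rho=c$, and $d=\infty$ otherwise.

**Theorem C.** *Let $c\le i\le n/2$. Then*
$$Z_i=\{L\in X_\Lambda:\ j(L)\le i\le j(L)+2d(L),\quad 2i\le n-\rho(L)\}.$$
*If $i<n/2$, this is an irreducible component of $X$.*

For $c\ge2$ there are in general further components, which we do not treat.

The main step is Theorem 4.1, which computes the closure of $Z_i^\circ$ inside the Fox–Imai scheme $X_i$. It also shows that the necessary condition of [FI] is not sufficient once $n\ge9$ (Remark 6.1). The method is to vary the form $h$ along with the lattice and then restore $h$ using the Lang map, a familiar device for Deligne–Lusztig varieties. This reduces the question to one matrix equation, which we solve in §3.

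**Arcs.** Let $K$ be an algebraic closure of $k((z))$, and let $R$ be the integral closure of $k[[z]]$ in $K$. It is a perfect henselian valuation ring with residue field $k$. Denote its maximal ideal by $\mathfrak m$ and its valuation by $v$. A $k$-point of a variety lies in the closure of a locally closed subset $S$ if and only if it is the special point of an $R$-point whose generic point lies in $S$.

## 2. Flags and the open part

All forms and pairings on vector spaces are linear in the first variable and $q$-linear in the second. *Isotropic* means totally isotropic, and *rational* means fixed by $\tau$.

Over an algebraically closed field, every form is an orthogonal sum of copies of $\mathbf 1$ and of blocks $N_m$ ([K+, Theorem 7.1], [Ch, Theorem A]). Here $N_m$ has a basis $\epsilon_1,\dots,\epsilon_m$ whose only nonzero products are $h(\epsilon_l,\epsilon_{l+1})=1$. Its left kernel is $k\epsilon_m$ and its right kernel is $k\epsilon_1$. In particular, nondegenerate forms of equal dimension are isomorphic.

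For $c=1$, the constructions in this section are those of [FI, §8.3] and [FHI].

Put $V=\Lambda/\varpi\Lambda$, and for $U\subset V$ put $U^\perp=\{x:h(x,U)=0\}$. Let $Y_i$ be the variety of flags $A\subset C\subset V$ with
$$\dim A=i-c,\qquad \dim C=n-i,\qquad A\subset C^\perp\subset C\subset A^\perp .$$
We always write $B=C^\perp$, so that $\dim B=i$ and $C=\{y:h(B,y)=0\}$. By (1), the conditions are equivalent to
$$A+\tau A\subset B,\qquad B\text{ isotropic}.$$

Suppose that a flag of these dimensions satisfies $h(A,C)=h(C,A)=0$. The induced form on $H=C/A$ has left kernel $(B\cap C)/A$. So the flag lies in $Y_i$ exactly when $H$ has corank $c$. In that case the left and right kernels of $H$ are $B/A$ and $\tau^{-1}B/A$, and $H$ has the shape (2). This defines $\rho$ and $d$ on $Y_i$.

Let $L\in X_\Lambda$, so that $\varpi\Lambda\subset L\subset\Phi L\subset\varpi^{-1}\Lambda$. Let $A(L)$ and $C(L)$ be the images in $V$ of $\varpi L$ and $L\cap\Lambda$. They have dimensions $j(L)-c$ and $n-j(L)$, and they are orthogonal in both orders. Since $\Phi(L\cap\Lambda)=\Phi L+\Lambda$, the space $B(L)=C(L)^\perp$ is the image of $\varpi\Phi L$, and so it lies in $C(L)$. Hence $(A(L),C(L))\in Y_{j(L)}$, and $C(L)/A(L)=H(L)$. We obtain a morphism $\pi:Z_i^\circ\to Y_i$.

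Conversely, for $(A',C')\in Y_i$, let $L_-$ and $\varpi L_+$ be the preimages in $\Lambda$ of $C'$ and $A'$. The form $\varpi h$ induces a form $\beta$ on the space $\mathcal V=L_+/L_-$ of dimension $2i-c$. The subspace $\Lambda/L_-$ is isotropic, with quotient $L_+/\Lambda\cong A'$. Define the projective variety
$$X_i=\{(A',C',L):\ (A',C')\in Y_i,\ \ L/L_-\subset\mathcal V\text{ isotropic of dimension }i-c\}.$$
For $c=1$ this is the scheme of [FI, Theorem 1.1].

Such an $L$ satisfies $L\subset\Phi L$ with colength $2c$, and $\varpi\Phi L\subset\varpi\Phi L_-\subset L_-\subset L$. So there is a proper map $\mathrm{pr}:X_i\to X_\Lambda$. Its fibre over $L$ consists of the flags in $Y_i$ with $A(L)\subset A'$ and $C'\subset C(L)$. The open subset $X_i^\circ=\mathrm{pr}^{-1}(Z_i^\circ)$ is the locus where $L/L_-\to A'$ is bijective, and it maps isomorphically onto $Z_i^\circ$. Thus
$$Z_i=\mathrm{pr}\big(\overline{X_i^\circ}\big).\tag{3}$$

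**Proposition 2.1.**

1. *$Y_i$ has pure dimension $c(n-i-c)$, and it is irreducible if $i<n/2$.*
2. *The map $\pi$ is open and surjective, with fibres of dimension $c(i-c)$.*
3. *The flags for which $A$ contains no nonzero rational vector form a nonempty open subset of $Y_i$. The fibres of $\pi$ over this subset are affine spaces.*

*Consequently $Z_i$ is an irreducible component of $X$ for $i<n/2$.*

*Proof.* (1) The unitary Frobenius sends the flag $(A,C)$ to $(C^\perp,A^\perp)$. So $Y_i$ is the parabolic Deligne–Lusztig variety of the identity element. Its dimension is that of the variety of refinements of a fixed flag $(A,C)$ by subspaces of dimensions $i$ and $n-i+c$, namely $c(n-2i)+c(i-c)$; see [VW, §4.4].

By [BR], such a variety is irreducible when its parabolic type lies in no proper Frobenius-stable type. This holds for $i<n/2$, because $\{i-c,n-i\}$ and $\{i,n-i+c\}$ are then disjoint.

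(2) Locally on $Y_i$, choose a basis $\mathcal A$ of $A$ and lifts $\tilde a\in\Lambda$ of its elements. The lattices in a fibre are the $L_-+\langle\varpi^{-1}\tilde a+u_a\rangle_{a\in\mathcal A}$, with $u_a\in V/C$ subject to
$$h(u_a,a')+h(a,u_{a'})+\gamma_{a,a'}=0\qquad(a,a'\in\mathcal A).\tag{4}$$
Here $\gamma_{a,a'}$ is the reduction of $\varpi^{-1}h(\tilde a,\tilde a')$.

The first terms are $(i-c)^2$ independent linear forms in $u$, and the second terms are linear in $q$-th powers. So $\pi$ is locally the perfection of a smooth morphism of relative dimension $c(i-c)$. Its fibres are nonempty, because a homomorphism of vector groups with surjective differential is surjective.

(3) There are finitely many rational vectors, so the subset is open. It contains the flags with $B$ rational and $A\subset B$ general.

For a flag in this subset, put $A^0=B$ and $A^l=\{x:x,\tau x,\dots,\tau^{l-1}x\in A\}$ for $l\ge1$. Then $\bigcap_lA^l=0$, and $\tau$ induces injections $A^{l+1}/A^{l+2}\to A^l/A^{l+1}$. Hence $B$ has a basis $\mathcal B$ made of strings $x,\tau x,\dots,\tau^lx$, such that deleting the last vector of each string leaves a basis $\mathcal A$ of $A$.

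Use the coordinates $\zeta(b,a)=h(b,u_a)$ for $b\in\mathcal B$ and $a\in\mathcal A$. By (1), equation (4) becomes
$$\zeta(\tau a',a)=-\big(\zeta(a,a')+\gamma_{a,a'}\big)^q .$$
By induction on the sum of the positions of $b$ and $a$ in their strings, the $\zeta(b,a)$ with $b$ at the start of a string are free and determine all the others.

Finally, the source of an open map to an irreducible variety is irreducible if the general fibre is irreducible. So for $i<n/2$ the variety $Z_i^\circ$ is irreducible of dimension $c(n-2c)=\dim X$. ∎

## 3. A limit problem for matrices

Let $\mathsf E,\mathsf F$ be spaces of dimension $s\ge1$, with pairings $P:\mathsf E\times\mathsf F\to k$ and $Q:\mathsf F\times\mathsf E\to k$. Given bases $(e_l)$ and $(f_l)$, identify $P$ and $Q$ with their Gram matrices. View a matrix $T$ as the map $f_l\mapsto\sum_mT_{lm}e_m$. Write $T^{(q)}$ for the entrywise $q$-th power and $T^*={}^tT^{(q)}$. The equation
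$$TP+QT^*=0\tag{5}$$
says that $P(Tf,f')+Q(f,Tf')=0$ for all $f,f'\in\mathsf F$.

Let $\mathcal S$ be the variety of solutions $(T,P,Q)$ of (5) with $\det T\ne0$, and put
$$\mathcal L_s=\{(P,Q):(0,P,Q)\in\overline{\mathcal S}\}.$$
This set is closed and is stable under changes of bases.

**Proposition 3.1.** *A pair $(P,Q)$ lies in $\mathcal L_s$ if and only if there are bases such that*

* *$P(e_l,f_m)=Q(f_m,e_l)=0$ whenever $l<m$, and*
* *$P(e_l,f_l)=0$ for at least $s/2$ indices $l$.*

*Proof. Necessity.* The variety $\mathcal S\cong\mathrm{GL}_s\times\mathrm{Mat}_s$ is irreducible, so the locus $\det P\neq0$ is dense in it. A pair in $\mathcal L_s$ therefore lifts to a solution $(T,P,Q)$ over $R$, with $T\equiv0\bmod\mathfrak m$ and with $T,P$ invertible over $K$.

The form $G(f,f')=P(Tf,f')=-Q(f,Tf')$ on $\mathsf F_K$ is nondegenerate, so it has an antidiagonal Gram matrix in some basis. Hence there is a complete flag $(\mathsf F_K^l)$, with $\mathsf F^l_K$ of codimension $l$, such that $G(\mathsf F_K^{s-l},\mathsf F_K^l)=0$ for all $l$. Put $\mathsf E_{l,K}=T\mathsf F_K^{s-l}$. The two expressions for $G$ give
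$$P(\mathsf E_{l,K},\mathsf F^l_K)=Q(\mathsf F^l_K,\mathsf E_{l,K})=0 .$$

Since $R$ is a valuation ring, there are $R$-bases of $\mathsf E_R$ and $\mathsf F_R$ such that $e_1,\dots,e_l$ span $\mathsf E_{l,K}$ and $f_{l+1},\dots,f_s$ span $\mathsf F^l_K$. These bases satisfy the first condition.

Write $l'=s+1-l$. Then $Tf_{l'}\equiv x_le_l$ modulo $e_1,\dots,e_{l-1}$, with $0\ne x_l\in\mathfrak m$. Evaluating (5) on $(f_{l'},f_l)$ gives
$$x_l\,P(e_l,f_l)+x_{l'}^q\,Q(f_{l'},e_{l'})=0 .$$
If $v(x_l)\le v(x_{l'})$, then $v(P(e_l,f_l))\ge q\,v(x_{l'})-v(x_l)>0$. So each set $\{l,l'\}$ contains an index at which the diagonal entry of $P$ lies in $\mathfrak m$. Reducing modulo $\mathfrak m$ gives the required bases.

*Sufficiency.* Fix the bases and a set of at least $s/2$ indices. The pairs satisfying the two conditions for these data form a linear space. As $\mathcal L_s$ is closed, we may assume $\det Q\ne0$. After a triangular change of the basis $(f_l)$, we may assume $Q=1$.

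The changes of bases preserving $Q=1$ act by $P\mapsto uP(u^{(q^2)})^{-1}$. That is, they conjugate the semilinear operator $\varphi(x)=Px^{(q^2)}$ on $k^s$. By Fitting's lemma, $\varphi$ is the sum of a bijective part and a nilpotent part, and the latter has dimension $m\ge s/2$.

The bijective part has a basis of fixed vectors, by Lang's theorem. The nilpotent part is strictly triangular in some basis, so it is a limit of nilpotent operators of rank $m-1$. These are cyclic, hence conjugate to each other. It therefore suffices to find one $(P,1)\in\mathcal L_s$ for which $\varphi$ has rank $s-1$ and nilpotent part of dimension $m$.

Put $y_l=z^l\in\mathfrak m$ for $l\le m$, and choose $y_{m+1},\dots,y_s\in k$ linearly independent over $\mathbb F_{q^2}$. The Moore matrix $M=(y_l^{\,q^{2(b-1)}})_{1\le l,b\le s}$ has nonzero determinant. Write
$$\prod_{y\in\sum_l\mathbb F_{q^2}y_l}(Y-y)=Y^{q^{2s}}-\sum_{b=1}^s\alpha_bY^{q^{2(b-1)}},\qquad\alpha_b\in R.\tag{6}$$
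Let $P$ be the companion matrix whose first $s-1$ columns are the standard basis vectors numbered $2,\dots,s$, and whose last column is ${}^t(\alpha_1,\dots,\alpha_s)$. Then $M^{(q^2)}=MP$.

Choose $\xi\in\mathbb F_{q^2}^\times$ with $\xi^q=-\xi$. Let $J$ be the antidiagonal matrix with antidiagonal entries $\xi$, so that $J^*=-J$. Put $T=M^*JM$. Then $\det T\ne0$ and
$$T^*=M^*J^*M^{(q^2)}=-TP .$$
So $(T,P,1)$ solves (5). Each entry of $T$ is a sum of terms divisible by some $y_ly_{l'}$. Since $m\ge s/2$, one of $l,l'$ is at most $m$. Hence $T\equiv0\bmod\mathfrak m$, and the reduction $(\bar P,1)$ lies in $\mathcal L_s$.

Modulo $\mathfrak m$, the polynomial (6) is the $q^{2m}$-th power of a separable additive polynomial. So $\bar\alpha_1=\dots=\bar\alpha_m=0$, and $\bar\alpha_{m+1}\ne0$ if $m<s$. Thus the operator of $\bar P$ has rank $s-1$. It is bijective on the span of the last $s-m$ basis vectors and nilpotent on the quotient, as required. ∎

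## 4. The closure inside $X_i$

A *step* is a passage from $(A,C)\in Y_j$ to $(A',C')\in Y_{j+1}$ with $A\subset A'$ and $C'\subset C$. Call it *degenerate* if $h(A',C)=0$, or equivalently $A'\subset B$.

**Theorem 4.1.** *Let $x=(A',C',L)\in X_i$ and $s=i-j(L)$. Then $x\in\overline{X_i^\circ}$ if and only if $(A',C')$ can be reached from $(A(L),C(L))$ by $s$ steps, at least $s/2$ of which are degenerate. In that case $x$ is the special point of an arc with generic point in $X_i^\circ$, along which the form on $C'/A'$ is constant up to isomorphism.*

*Proof.* We may assume $s\ge1$. Write $(A,C)=(A(L),C(L))$, and put $\mathsf E=A'/A$ and $\mathsf F=C/C'$. Both spaces have dimension $s$, and $h$ induces pairings $P_0$ and $Q_0$ between them.

Bases of $\mathsf E$ and $\mathsf F$ define flags
$$A_l=A+\langle e_1,\dots,e_l\rangle,\qquad C_l=C'+\langle f_{l+1},\dots,f_s\rangle .$$
Automatically $C_l^\perp\subset C'^\perp\subset C'\subset C_l$. So the first condition of Proposition 3.1 says that the $(A_l,C_l)$ form a chain of steps. The $l$-th step is then degenerate exactly when $P_0(e_l,f_l)=0$. It remains to show that
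$$x\in\overline{X_i^\circ}\iff(P_0,Q_0)\in\mathcal L_s .$$

*Proof of $\Rightarrow$.* Take an $R$-point of $X_i$ with special point $x$ and generic point in $X_i^\circ$. It gives isotropic direct summands $W=L_R/L_{-,R}$ and $U=\Lambda_R/L_{-,R}$ of $\mathcal V_R$.

By Smith normal form, there are bases $(w_l)$ of $W$ and $(e_l)$ of $\mathcal V_R/U$ such that $w_l\mapsto t_le_l$. Here $t_1,\dots,t_s$ are nonzero elements of $\mathfrak m$, and the other $t_l$ are units. Lift $e_l$ to $\tilde e_l\in\mathcal V_R$ and put $f_l=w_l-t_l\tilde e_l\in U$. For $l,m\le s$,
$$0=\beta(w_l,w_m)=t_l\,\beta(\tilde e_l,w_m)+\beta(f_l,\tilde e_m)\,t_m^q .$$
This is (5) for $T=\mathrm{diag}(t_1,\dots,t_s)$, $P=(\beta(\tilde e_l,w_m))$ and $Q=(\beta(f_l,\tilde e_m))$. Modulo $\mathfrak m$, the vectors $e_l$ and $f_l\equiv w_l$ with $l\le s$ give bases of $\mathsf E$ and $\mathsf F$, and $(P,Q)$ reduces to $(P_0,Q_0)$.

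*Proof of $\Leftarrow$.* Choose a basis of $\Lambda$ adapted to $A\subset A'\subset C'\subset C\subset V$. We name three groups of its vectors:

* vectors $a$ lifting a basis of $A$, chosen in $\varpi L$;
* vectors $e_1,\dots,e_s$ lifting a basis of $\mathsf E$;
* vectors $f_1,\dots,f_s$ lifting a basis of $\mathsf F$.

Then $L=L_-+\langle\varpi^{-1}a,\ f_l\rangle_{a,l}$. On the span of the $a$ and the $e_l$, the form $h$ is divisible by $\varpi$. Let $\gamma$ be the reduction of $\varpi^{-1}h$ there, and put $\Gamma=(\gamma(e_l,e_m))$.

Take a solution $(T,P,Q)$ of (5) over $R$, with $\det T\neq0$, that reduces to $(0,P_0,Q_0)$. Let $\mathbb W$ be the ring of $\mathcal O_F$-Witt vectors of $R$, which is $R[[\varpi]]$ in equal characteristic. Write $[\,\cdot\,]$ for Teichmüller lifts. In $\Lambda[1/\varpi]\otimes_{\mathcal O}\mathbb W$ put
$$w_l=f_l+\varpi^{-1}\sum_m[T_{lm}]e_m,\qquad L_R=L_-\otimes\mathbb W+\langle\varpi^{-1}a,\ w_l\rangle_{a,l}.$$
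This is a family of lattices specializing to $L$. The map $L_R/(L_-\otimes\mathbb W)\to A'\otimes R$ has determinant $\det T\ne0$.

Define a new form $h'$ on $\Lambda\otimes\mathbb W$ by changing only four blocks of the Gram matrix of $h$, so that modulo $\varpi$
$$h'(f_l,a)\equiv-\sum_mT_{lm}\gamma(e_m,a),\qquad h'(a,f_l)\equiv-\sum_mT_{lm}^q\gamma(a,e_m),$$
$$\big(h'(e_l,f_m)\big)\equiv P-\Gamma T^*,\qquad\big(h'(f_l,e_m)\big)\equiv Q .$$
These values agree with the old ones modulo $\mathfrak m$. We make the changes by adding Teichmüller lifts of elements of $\mathfrak m$. Then $h'$ specializes to $h$, and in particular it is a perfect form.

The first line gives $h'(w_l,\varpi^{-1}a)\in\mathbb W$ and $h'(\varpi^{-1}a,w_l)\in\mathbb W$. The second gives
$$\big(\varpi h'(w_l,w_m)\big)\equiv T\Gamma T^*+T(P-\Gamma T^*)+QT^*=0\pmod\varpi .$$
The forms $h$ and $h'$ agree on the basis vectors lifting $C'$, so the remaining products of generators of $L_R$ are also integral. Thus $h'(L_R,L_R)\subset\mathbb W$. For the same reason, $A'$ and $C'$ remain orthogonal in both orders, and the form on $C'/A'$ is unchanged, so it still has corank $c$. Hence $(A',C',L_R)$ satisfies the conditions defining $X_i$ for the form $h'$.

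It remains to restore $h$. Let $G'$ be the Gram matrix of $h'$ in the standard basis; it specializes to $1$. The map $g\mapsto{}^tg\,g^{(q)}$ on the unperfected group $\mathrm{GL}_n$ is étale. By Hensel's lemma there is $g_0\in\mathrm{GL}_n(\mathbb W)$, specializing to $1$, such that
$$ {}^tg_0^{-1}\,G'\,\sigma(g_0)^{-1}\equiv1+\varpi[\eta]\pmod{\varpi^2},\qquad\eta\in\mathrm{Mat}_n(\mathfrak m).$$
Again by Hensel's lemma, ${}^ty+y^{(q)}=\eta$ has a solution $y\in\mathrm{Mat}_n(\mathfrak m)$. Then $g=(1+\varpi[y])g_0$ specializes to $1$, and $h(g\,\cdot,g\,\cdot)\equiv h'\pmod{\varpi^2}$.

The conditions defining $X_i$ depend only on the form modulo $\varpi^2$. So $g\cdot(A',C',L_R)$ is an $R$-point of $X_i$. Its special point is $x$, its generic point lies in $X_i^\circ$, and its form on $C'/A'$ is constant. ∎

## 5. Proofs of Theorems A and C

We now count the degenerate steps available from a given flag.

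**Lemma 5.1.** *Along a step, $\rho$ does not decrease and $d$ does not increase. If the step is degenerate and $d$ is finite before it, then $d$ strictly decreases. Moreover, $2i\le n-\rho$ on $Y_i$.*

*Proof.* The last assertion follows from $n-2i+c=\dim H\ge2\rho+(c-\rho)$.

Let $\mathcal D=k[[t]]$ be the twisted power series ring with $\lambda t=t\lambda^{q^2}$ for $\lambda\in k$. It is a noncommutative discrete valuation ring. For a $k$-space $U$, let $U[[t]]$ be the set of sequences $(u_l)_{l\ge0}$ in $U$. Let $t$ act by the shift to the right, and let $\lambda$ act by $(u_l)\mapsto(\lambda^{q^{2l}}u_l)$. This makes $U[[t]]$ a free $\mathcal D$-module of rank $\dim U$.

If $U+\tau U\subset U'\subset V$, the map
$$\partial:U[[t]]\to U'[[t]],\qquad(u_l)\mapsto(u_l-\tau u_{l-1}),\quad u_{-1}=0,$$
is $\mathcal D$-linear and injective modulo $t$. So its cokernel $\mathsf M(U,U')$ is free, with reduction $U'/U$ modulo $t$. For $(A,C)\in Y_j$, the inclusions induce a map of free modules of rank $c$,
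$$\theta:\mathsf M(A,B)\to\mathsf M(C,A^\perp).$$

The cokernel of $\theta$ is the cokernel of $\partial:H[[t]]\to(A^\perp/B)[[t]]$. Identify $A^\perp/B$ with the space of $q$-linear functionals on $H$. By (1), $\partial x=h(x,\cdot)-t\,h(\cdot,x)^q$ for $x\in H$. We can therefore compute the cokernel block by block in (2).

A block $\mathbf 1$ contributes $0$. For a block $N_m$ the relations are $\epsilon^\vee_{l+1}=t\,\epsilon^\vee_{l-1}$ for $1\le l\le m$, where $\epsilon_0^\vee=\epsilon_{m+1}^\vee=0$. So $N_m$ contributes $\mathcal D/t^{m/2}$ if $m$ is even, and $\mathcal D$ if $m$ is odd. Hence
$$\operatorname{rank}\theta=\rho,\qquad\ell(\operatorname{coker}\theta)=c+d .$$

For a step to $(A',C')$, the map $\theta$ factors as
$$\mathsf M(A,B)\xrightarrow{\ \iota\ }\mathsf M(A',B')\xrightarrow{\ \theta'\ }\mathsf M(C',A'^\perp)\longrightarrow\mathsf M(C,A^\perp).$$
Thus $\rho\le\rho'$. If $d<\infty$, all three maps have rank $c$ and the lengths of their cokernels add, so $d\ge d'+\ell(\operatorname{coker}\iota)$. Modulo $t$, the map $\iota$ is $B/A\to B'/A'$. For a degenerate step this map has the nonzero kernel $A'/A$, so $\operatorname{coker}\iota\ne0$. ∎

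By §2, a step from $(A,C)$ amounts to a line $A'/A$ inside a hyperplane $C'/A$ of $H$, orthogonal to it in both orders, with quotient of corank $c$. The table gives three kinds of steps. Each acts on one orthogonal summand of $H$, and the hyperplane contains all the other summands. The vector $w$ is a nonzero isotropic vector of $\mathbf 1^2$.

| Kind | Summand | Line | Hyperplane in the summand | Result | Degenerate |
|---|---|---|---|---|---|
| (a) | $N_m$, $m\ge3$ | $k\epsilon_m$ | $\langle\epsilon_l:l\ne m-1\rangle$ | $N_{m-2}$ | yes |
| (b) | $N_1\oplus\mathbf 1^2$ | $N_1$ | $N_1\oplus kw$ | $N_1$ | yes |
| (c) | $\mathbf 1^2$ | $kw$ | $kw$ | $0$ | no |

**Proof of Theorem C.** Put $s=i-j(L)$. By (3) and Theorem 4.1, $L\in Z_i$ if and only if $s\ge0$ and some chain of $s$ steps from $(A(L),C(L))$ has at least $s/2$ degenerate steps. By Lemma 5.1, such a chain forces $s\le2d(L)$ and $2i\le n-\rho(L)$.

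Conversely, build a chain as follows. First apply (a) as often as possible. Then apply (b) if $\rho<c$, or (c) if $\rho=c$, until at most one summand $\mathbf 1$ remains. The final form has dimension $c+\rho$ or $c+\rho+1$, so the chain ends in $Y_{\lfloor(n-\rho)/2\rfloor}$.

If $\rho<c$, all steps of this chain are degenerate. If $\rho=c$, its first $d$ steps are. Under the stated inequalities, its first $s$ steps therefore exist and include $\min(s,d)\ge s/2$ degenerate ones. The last assertion of the theorem is part of Proposition 2.1. ∎

From now on $c=1$. For a flag in $Y_j$ put $B^{(m)}=B+\tau B+\dots+\tau^mB$ and $\delta=\sup\{m:B^{(m)}\text{ is isotropic}\}$.

**Lemma 5.2.** *For $L\in X_\Lambda$, the invariant $\delta$ of $(A(L),C(L))$ is $\delta(L)$. For flags over any algebraically closed extension of $k$, we have $\delta=d$.*

*Proof.* The inclusion $\varpi\tau^l\Phi L\subset L$ is equivalent to $\tau^lB\subset C$, that is, to $h(B,\tau^lB)=0$. By (1), these conditions for $0\le l\le m$ say that $B^{(m)}$ is isotropic. This proves the first claim.

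Write $H=\mathbf 1^\nu\oplus N_m$, so that $B/A=k\epsilon_m$ and $\tau^{-1}B/A=k\epsilon_1$. If $m=1$, then $B=\tau B$ and $\delta=d=\infty$. If $m=2$, then $h(\tau^{-1}B,B)\ne0$ and $\delta=d=0$. If $m\ge3$, step (a) has $A'=B\ne\tau B$, and hence $B'=B+\tau B$. Then $\delta=\delta'+1$ and $d=d'+1$, and we conclude by induction on $m$. ∎

**Proof of Theorem A.** Since $\rho\le1$ and $2i\le n-1$, the condition $2i\le n-\rho$ is automatic. Apply Theorem C and Lemma 5.2. ∎

## 6. Proof of Theorem B

### Part (1)

Let $Y_{j,m}\subset Y_j$ be the closed subset where $\delta\ge m$, and put $Z_{j,m}^\circ=\pi^{-1}(Y_{j,m})$.

*The closure of $Z^\circ_{j,m}$ is $Z_{j,m}$.* Put $s=j-j(L)$. If $L$ is in the closure, then by properness it lifts to a point of $\overline{X_j^\circ}$ lying over $Y_{j,m}$. Theorem 4.1 and Lemma 5.1 give $s\ge0$ and $\delta(L)\ge m+s/2$. So $L\in Z_{j,m}$.

Conversely, let $L\in Z_{j,m}$ and write $\delta=\delta(L)$. By Lemma 5.2 and the last sentence of Theorem 4.1, it suffices to find $s$ steps, at least half of them degenerate, that end in $Y_{j,m}$.

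If $\delta\ge m+s$, take the first $s$ steps of the chain in the proof of Theorem C. Otherwise take $\delta-m\ge s/2$ steps (a), followed by $s+m-\delta$ steps (c). This is possible because $H(L)=\mathbf 1^\nu\oplus N_{2\delta+2}$ with
$$\nu=n-1-2j(L)-2\delta\ge2(j+m)-2j(L)-2\delta=2(s+m-\delta).$$

*Irreducibility and dimension.* On $Y_{j,l}$, the pairing $h$ on $B\times\tau^{l+1}B$ factors through the lines $B/\tau A$ and $\tau^{l+1}B/\tau^{l+1}A$. So $Y_{j,l+1}$ is locally cut out in $Y_{j,l}$ by one equation. The variety $Y_{j,m}$ contains the rational flags, and it follows that each of its components has dimension at least $n-1-j-m$.

On the locus $\delta=l<\infty$, applying (a) $l$ times gives a morphism to $Y_{j+l}$. It sends $(A,B)$ to $(B^{(l-1)},B^{(l)})$, where $B^{(-1)}=A$. It is injective, because $A=B\cap\tau^{-1}B$ whenever $B\ne\tau B$. So this locus has dimension at most $n-1-j-l$.

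On the locus $\delta=\infty$, the space $B$ lies in one of the finitely many rational isotropic subspaces $V_0$ of dimension $r=\lfloor n/2\rfloor$. Consider the finite type scheme of pairs with $A+\tau A\subset B\subset V_0$. In a first order deformation $\tau A$ is constant. This leaves at most $r-j$ parameters for $B$, and then $j-1$ parameters for $A\subset B$. So this locus has dimension at most $r-1<n-1-j-m$.

Thus the locus $\delta=m$ is dense in $Y_{j,m}$, and each of its components dominates the irreducible variety $Y_{j+m}$. By injectivity there is only one such component. Hence $Y_{j,m}$ is irreducible of dimension $n-1-j-m$.

By dominance and Proposition 2.1(3), at a general point of $Y_{j,m}$ the space $A\subset B^{(m-1)}$ contains no nonzero rational vector. So $Z^\circ_{j,m}\to Y_{j,m}$ is open and surjective with general fibre $\mathbb A^{j-1}$. Therefore $Z^\circ_{j,m}$ is irreducible of dimension $n-2-m$.

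### Part (2)

By Theorem A,
$$Z_j\cap Z_i=\{L\in X_\Lambda:\ j(L)\le j,\ \ i\le j(L)+2\delta(L)\}.$$
If $i=j+2m$, this is $Z_{j,m}$.

If $i=j+2m-1$, it contains $Z_{j,m}$. Its points with $j(L)=j$ form $Z^\circ_{j,m}$. Its remaining points form $Z_{j-1,m}$ if $j\ge2$, and there are none if $j=1$. The sets $Z_{j,m}$ and $Z_{j-1,m}$ are distinct and irreducible of equal dimension, so they are the two components.

The equations for $Z_1\cap Z_i$ are the conditions $h(B,\tau^lB)=0$ on the line $B=kx$, for $l\le\lceil(i-1)/2\rceil=\lfloor i/2\rfloor$.

### Part (3)

Let $n_1$ and $n_2$ be the numbers of $\lambda_l$ equal to $1$ and to $2$. By duality, the $\lambda_l$ do not change when $\Lambda$ and $\Lambda'$ are exchanged.

Suppose $L$ lies in both components. Then $\varpi\Lambda'\subset L\subset\varpi^{-1}\Lambda$, so all $\lambda_l\le2$. Moreover
$$n_2=\ell((\varpi\Lambda'+\Lambda)/\Lambda)\le\ell((L+\Lambda)/\Lambda)\le i-1,$$
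and symmetrically $n_2\le i'-1$. Finally,
$$\textstyle\sum_l\lambda_l\le\ell((\Lambda'+L)/L)+\ell((L+\Lambda)/\Lambda)\le i'+i-1 .$$

Conversely, assume the inequalities. By the Cartan decomposition, $\Lambda$ is an orthogonal sum of rational hyperbolic planes $\langle x_l,y_l\rangle$ for $1\le l\le r$, plus a line if $n$ is odd, such that $\Lambda'$ is obtained by replacing each plane with $\langle\varpi^{-\lambda_l}x_l,\varpi^{\lambda_l}y_l\rangle$. Order the planes so that $\lambda_1\ge\dots\ge\lambda_r\ge0$.

Put $l_0=n_2+1\le r$. The inequalities allow us to write $\max(n_1-1,0)=u+u'$ with $0\le u\le i-n_2-1$ and $0\le u'\le i'-n_2-1$. For $l\ne l_0$ define $\kappa_l$ as follows. It is $1$ if $\lambda_l=2$, it is $1$ for exactly $u$ of the indices with $\lambda_l=1$, and it is $0$ otherwise.

Define $L$ by replacing the $l_0$-th plane of $\Lambda$ with $\langle x_{l_0},\varpi y_{l_0}\rangle$, and every other plane with $\langle\varpi^{-\kappa_l}x_l,\varpi^{\kappa_l}y_l\rangle$. Then $L\in X_\Lambda\cap X_{\Lambda'}$. Its invariant $j$ is $n_2+1+u\le i$ with respect to $\Lambda$, and $n_2+1+u'\le i'$ with respect to $\Lambda'$. Since $\tau L=L$, we have $\delta(L)=\infty$. By Theorem A, $L$ lies in both components.

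### Part (4)

After composition with a power of Frobenius, $\pi$ defines a rational map from $Z$ to the unperfected flag variety. The closure $\widetilde Z$ of its graph is proper and birational over $Z$. It is homeomorphic over $Z$ to $\overline{X_i^\circ}$, so Theorem 4.1 gives the fibres of $\widetilde Z\to Z$.

*The case $i=2$.* The fibres over $Z_2^\circ$ are points. Over $L\in Z_1\cap Z_2$, the fibre consists of the flags with $A'=B$ and with $B'$ an isotropic plane containing $B+\tau B$. This is a point unless the line $B$ is rational. For each of the finitely many rational $B$, it is a Fermat hypersurface in $\mathbb P(B^\perp/B)$, of dimension $n-4\ge1$.

If $Z$ were smooth, Zariski's main theorem would show that the exceptional locus of $\widetilde Z\to Z$ is the union of these hypersurfaces. It would then be nonempty of codimension two. This is impossible, since the exceptional locus of a proper birational morphism to a smooth variety has pure codimension one.

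*The case $i\ge3$.* By part (1) and its proof, the set of $L$ with $j(L)=i-2$ and $\delta(L)=1$ has dimension $n-3$. It lies in $Z_i$ by Theorem A. Fix such an $L$, with flag $(A,C)$. Let $(A_1,C_1)$ be the result of step (a), so that $A_1=B$, $B_1=B+\tau B$, and
$$H_1=N_2\oplus\mathbf 1^\nu,\qquad\nu=n-2i+1\ge2 .$$

Let $(A',C')$ be in the fibre over $L$. In a chain given by Theorem 4.1, one of the two steps is degenerate, so the pairing $P_0$ of §4 is singular. Its left kernel is $(A'\cap B)/A$. Hence $B\subset A'$, and so $B_1\subset B'$. Thus $(A',C')$ is one step beyond $(A_1,C_1)$. Conversely, every step from $(A_1,C_1)$ gives a point of the fibre, by Theorem 4.1.

For such a step, $C'$ contains $B'+\tau^{-1}B'$. So the hyperplane $C'/A_1$ contains both kernels of $H_1$, and these span $N_2$. The line $A'/A_1$ is then orthogonal to $N_2$ in both orders, so it lies in $\mathbf 1^\nu$. Its left and right orthogonals both equal $C'/A_1$, which contains it. By (1), applied to $\mathbf 1^\nu$, this means that the line is isotropic and defined over $\mathbb F_{q^2}$. Every such line gives a step.

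The fibre is therefore in bijection with the set of isotropic lines in the hermitian space $\mathbb F_{q^2}^{\,\nu}$. It is finite with at least $q+1$ points, so it is disconnected. By Zariski's connectedness theorem, $Z$ is not unibranch at $L$. ∎

**Remark 6.1.** For $x=(A',C',L)\in X_i\setminus X_i^\circ$, the necessary condition found in [FI, §9.1.2] is $\mathrm F^{-1}(\mathcal E_+^\vee)\subset\mathcal E$. In our notation it reads $B(L)\subset A'$. Fox and Imai reduce its sufficiency to the nonvanishing of an explicit ring, which they prove for $i=2$.

The condition is sufficient whenever $s=i-j(L)\le2$. Indeed, choose $B_1$ of dimension $j(L)+1$ with $B+\tau B\subset B_1\subset B'$. The step from $(A,B)$ to $(B,B_1)$ is degenerate, and Theorem 4.1 applies.

It is not sufficient in general. Let $n\ge9$ and take $L\in Z_1$ with $\delta(L)=1$, so that $H(L)=N_4\oplus\mathbf 1^{n-5}$. One step (a) followed by two steps (c) gives a point of $X_4$ with $B(L)\subset A'$. But $L\notin Z_4$ by Theorem A.

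## References

[BR] C. Bonnafé and R. Rouquier, *On the irreducibility of Deligne–Lusztig varieties*, C. R. Math. Acad. Sci. Paris 343 (2006).

[BS] B. Bhatt and P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017).

[Ch] R. Cheng, *q-bic forms*, arXiv:2301.09929.

[FHI] M. Fox, B. Howard and N. Imai, *Rapoport–Zink spaces of type GU(2, n−2)*, arXiv:2308.03816.

[FI] M. Fox and N. Imai, *The supersingular locus of the Shimura variety of GU(2, n−2)*, arXiv:2108.03584.

[HP] B. Howard and G. Pappas, *On the supersingular locus of the GU(2,2) Shimura variety*, Algebra Number Theory 8 (2014).

[K+] Z. Kadyrsizova, J. Kenkel, J. Page, J. Singh, K. E. Smith, A. Vraciu and E. E. Witt, *Lower bounds on the F-pure threshold and extremal singularities*, Trans. Amer. Math. Soc. Ser. B 9 (2022).

[Sh] R. Shimada, *On the supersingular locus of the GU(2, n−2) Shimura variety*, arXiv:2410.05110.

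[VW] I. Vollaard and T. Wedhorn, *The supersingular locus of the Shimura variety of GU(1, n−1) II*, Invent. Math. 184 (2011).

[XZ] L. Xiao and X. Zhu, *Cycles on Shimura varieties via geometric Satake*, arXiv:1707.05700.

[Zhu] X. Zhu, *Affine Grassmannians and the geometric Satake in mixed characteristic*, Ann. of Math. 185 (2017).
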